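# A short proof of the Hardin–Tenpas theorem on four and six periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin and Tenpas proved that the hexagonal lattice gives a universally optimal four-point configuration on the hexagonal torus, and a universally optimal six-point configuration on the $1\times\sqrt3$ torus. We give a short, self-contained proof that uses no computer. The four-point case follows from convexity and symmetry, with no estimates. For six points, a lemma on critical points reduces the problem to two scalar inequalities, which we check by hand.

## 1. Introduction

For a lattice $\Lambda\subset\mathbb R^2$ and $a>0$, put

$$F_\Lambda(z)=\sum_{v\in\Lambda}e^{-a|z+v|^2},\qquad E_\Lambda(z_1,\dots,z_n)=\sum_{i\ne j}F_\Lambda(z_i-z_j).$$

The points $z_i$ lie in $\mathbb R^2/\Lambda$ and may coincide. Let

$$A_2=\mathbb Z(1,0)+\mathbb Z\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad L=\mathbb Z\times\sqrt3\,\mathbb Z .$$

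Let $\omega_4^*=\frac12A_2/A_2$. Let $\omega_6^*\subset\mathbb R^2/L$ be the cyclic group of order six generated by $(\frac12,\frac{\sqrt3}6)$. Its preimage in the plane is $A_2$ rotated by $-\pi/6$ and scaled by $1/\sqrt3$.

**Theorem (Hardin–Tenpas [5]).** *For every $a>0$, the configuration $\omega_4^*$ minimizes $E_{A_2}$ among four-point configurations, and $\omega_6^*$ minimizes $E_L$ among six-point configurations.*

The proof also shows that their translates are the only minimizers. As usual, Bernstein's theorem extends the optimality from Gaussians to all completely monotone functions of squared distance for which the lattice sums converge.

**Previous results.** The analogous two- and three-point results follow from classical facts on theta functions and from Baernstein's work [1]; see [4, 7].

The proof of the theorem in the 63-page paper [5] constructs polynomial minorants of $F_\Lambda$. Its difficulty lies in showing that they really are minorants. This is done by splitting the range of $a$, subdividing the domain, and verifying many estimates, partly in a Mathematica notebook.

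In 2026, OpenAI [6] proved the Cohn–Kumar conjecture [2] that $A_2$ is universally optimal in the plane, which implies the theorem. Faulhuber and Petersen [3] added uniqueness among periodic configurations. As described in [3], that proof constructs radial auxiliary functions on $\mathbb R^2$ and relies on a computer-assisted certificate.

**What is new.** We keep the linear programming framework and the coordinates of [5], and give new proofs of both minorant inequalities.

* For four points, one argument covers all $a>0$ and contains no numerical estimate. It uses the coefficient that a footnote in [5, §4] suggests on numerical evidence, and so proves that suggestion.
* For six points, we use the polynomial of [5]. An argument uniform in $a$, based on Lemma 3, reduces the two-variable inequality to the signs of two derivatives at contact points. Checking these signs (Section 5) is the only numerical step, and the only place where the range of $a$ is split.

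We use no result of [1]–[7]. Beyond calculus, we need only Poisson summation and the Jacobi triple product.

## 2. Preliminaries

The following is the standard Delsarte–Yudin linear programming bound; compare [2, 5].

**Lemma 1.** *Let $\Gamma\subset\mathbb R^2/\Lambda$ be a subgroup of order $n$. Let $g=c_0+\sum_\chi c_\chi\operatorname{Re}\chi$ be a finite sum, where $c_0\in\mathbb R$, $c_\chi\ge0$, and each $\chi$ is a character of the torus that is nontrivial on $\Gamma$. Suppose that $g\le F_\Lambda$, with equality exactly on $\Gamma\setminus\{0\}$. Then the $n$-point minimizers of $E_\Lambda$ are exactly the translates of $\Gamma$.*

*Proof.* We have

$$E_\Lambda\ge\sum_{i\ne j}g(z_i-z_j)=n^2c_0-ng(0)+\sum_\chi c_\chi\Big|\sum_i\chi(z_i)\Big|^2\ge n^2c_0-ng(0).$$

Both inequalities are equalities for a translate of $\Gamma$. Equality in the first forces $z_i-z_j\in\Gamma\setminus\{0\}$ for all $i\ne j$. ∎

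For $z=(x,y)$, write

$$\xi=2\pi x,\qquad \eta=2\pi y/\sqrt3,\qquad s=\cos\xi,\qquad t=\cos\eta .$$

We regard functions of $(s,t)$ also as functions on the plane. Subscripts $x,s,t$ denote partial derivatives. Define $f$ and $h$ by

$$f(\cos2\pi x)=\sum_{n\in\mathbb Z}e^{-a(x+n)^2},\qquad h(\cos2\pi x)=\sum_{n\in\mathbb Z}e^{-3a(x+n)^2}.\tag{1}$$

Since $A_2$ is the disjoint union of $L$ and $L+(\frac12,\frac{\sqrt3}2)$,

$$F_L=f(s)h(t),\qquad F_{A_2}=f(s)h(t)+f(-s)h(-t).$$

Put $q=e^{-\pi^2/(3a)}$, and let $T_k(\cos\theta)=\cos k\theta$. By Poisson summation, up to positive constant factors,

$$f=1+2\sum_{k\ge1}q^{3k^2}T_k,\qquad h=1+2\sum_{k\ge1}q^{k^2}T_k.\tag{2}$$

The Jacobi triple product says that, for $0<q<1$,

$$1+2\sum_{k\ge1}q^{k^2}T_k(t)=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}t+q^{4n-2}).$$

Hence each of $f,h$ extends to an entire function of the form

$$w\mapsto C\prod_{n\ge1}(1+w/c_n),\qquad C>0,\quad 1<c_1<c_2<\cdots,\quad \sum 1/c_n<\infty.\tag{3}$$

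This has two consequences.

**(P1)** *The functions $f,h$ and all their derivatives are positive on $[-1,\infty)$.*

Indeed, each factor in (3) has positive coefficients as a polynomial in $1+w$.

**(P2)** *On $[-1,\infty)$, the function $f/f'$ is concave and its slope lies in $(0,1)$.*

Indeed, put $u_k=\sum_n(s+c_n)^{-k}$. Then $f/f'=1/u_1$. Its derivative is $u_2/u_1^2\in(0,1)$. Its second derivative is $2(u_2^2-u_1u_3)/u_1^3$, which is at most $0$ by Cauchy–Schwarz.

## 3. Four points

Write $F(s,t)=f(s)h(t)+f(-s)h(-t)$, and set

$$b=F_s(-1,1),\qquad g=F(-1,1)+b\,t(s+t),\qquad G=F-g.$$

We have

$$2t(s+t)=1+\cos2\eta+\cos(\xi+\eta)+\cos(\xi-\eta).$$

The frequencies here are the shortest vectors of the dual lattice of $A_2$. So $G$ is invariant under every isometry preserving $A_2$. The three characters are nontrivial on $\omega_4^*$.

The lattice $A_2$ divides the plane into equilateral triangles. Call their centres *holes*, and the midpoints of their edges *midpoints*. The midpoints represent $\omega_4^*\setminus\{0\}$. By Lemma 1, it suffices to show that $b\ge0$ and that $G\ge0$, with equality exactly at the midpoints.

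By (P1),

$$G_{ss}>0\quad\text{and}\quad G_{tttt}>0\qquad\text{on }[-1,1]^2.\tag{4}$$

**Step 1: $G$ increases strictly from a midpoint to a nearest lattice point.**

Use the midpoint $z=(\frac12,0)$, where $(s,t)=(-1,1)$. The segment from it to the origin is $t=1$, $-1\le s\le 1$. Since $G(-1,1)=G_s(-1,1)=0$, the claim follows from $G_{ss}>0$.

**Step 2: $G$ increases strictly from a midpoint to a nearest hole.**

The segment from $z=(\frac12,0)$ to the hole $z=(\frac12,\frac{\sqrt3}6)$ is $s=-1$, $1\ge t\ge\frac12$. Put $\varphi(t)=G_t(-1,t)$. We must show that $\varphi<0$ on $(\frac12,1]$. By the chain rule, the Hessian of $G$ in the variables $(x,y)$ along this segment is

$$4\pi^2\operatorname{diag}\Big(G_s(-1,t),\ \tfrac13\big[(1-t^2)\varphi'(t)-t\varphi(t)\big]\Big).\tag{5}$$

At the hole, $G$ has threefold rotational symmetry. So its gradient vanishes and its Hessian is a multiple of the identity. This gives

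$$\varphi(\tfrac12)=0,\qquad \varphi'(\tfrac12)=4G_s(-1,\tfrac12).$$

Now consider

$$\frac{G_s(-1,t)}t=f'(-1)\,\frac{h(t)-h(-t)}t-\big(f'(1)-f'(-1)\big)\frac{h(-t)}t-b .$$

This is strictly increasing on $(0,1]$, because $h$ has positive Taylor coefficients and $h(-t)/t$ is decreasing. It vanishes at $t=1$. Hence $\varphi'(\frac12)<0$. Since $\varphi'(\frac12)=F_{tt}(-1,\frac12)-2b$ and $F_{tt}>0$, we also obtain $b>0$.

At the midpoint, (5) has eigenvalues $0$ and $-4\pi^2\varphi(1)/3$. By symmetry, the Hessian at the midpoint $M=(\frac14,\frac{\sqrt3}4)$ has the same eigenvalues. At $M$ we have $s=t=0$, so $G_{xx}=4\pi^2G_{ss}>0$. Thus one eigenvalue is positive, and $\varphi(1)<0$.

Finally, $\varphi'''>0$ by (4), so

$$\frac{\varphi(t)}{t-\frac12}=\int_0^1\varphi'\big(\tfrac12+\theta(t-\tfrac12)\big)\,d\theta$$

is convex on $[\frac12,1]$. It is negative at both ends, hence throughout.

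**Step 3: the fundamental triangle.**

Consider the right triangle with vertices $O=(0,0)$, the midpoint $M=(\frac14,\frac{\sqrt3}4)$, and the hole $H=(0,\frac1{\sqrt3})$. Its images under the symmetries of $A_2$ cover the plane. By Steps 1 and 2, $G$ vanishes at $M$ and increases strictly along both legs $MO$ and $MH$.

Each leg lies on a mirror line of $A_2$. So on each leg the gradient of $G$ is parallel to that leg, and is a nonnegative multiple of the direction away from $M$. Both of these directions have negative $x$-component. Therefore $G_x\le0$, that is, $G_s\ge0$, at every point of the legs with $x>0$.

Every point of the triangle off the legs is reached from such a point by moving horizontally to the left. This motion fixes $t$ and increases $s$. Since $G_{ss}>0$, it increases $G$ strictly. Hence $G>0$ on the triangle except at $M$. This proves the four-point case. ∎

## 4. Six points

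Now write $F(s,t)=f(s)h(t)$. The nonzero elements of $\omega_6^*$ are exactly the points of $\mathbb R^2/L$ at which $(s,t)$ is one of the three *nodes*

$$(-1,\tfrac12),\qquad (1,-\tfrac12),\qquad(-1,-1).$$

Let $\hat h$ be the quadratic that agrees with $h$ at $-1$ and is tangent to $h$ at $\frac12$. Let $2B(t)$ be the tangent line of $f(1)h-f(-1)\hat h$ at $t=-\frac12$. Put

$$g(s,t)=f(-1)\hat h(t)+(1+s)B(t).$$

Then $g=F$ at the nodes. We prove the following lemma in Section 5.

**Lemma 2.** *For every $a>0$,*

$$\text{(i)}\quad B(-1)<f'(-1)h(-1),\qquad\qquad\text{(ii)}\quad B(-\tfrac12)>f'(1)h(-\tfrac12).$$

### 4.1. The coefficients of $g$

In Newton form,

$$\hat h=h(-1)+d_1(t+1)+d_2(t+1)(t-\tfrac12),$$

and the divided differences $d_1,d_2$ are positive by (P1). So $t$ and $t^2$ have positive coefficients in $\hat h$. Lemma 2 and (P1) give $B(-\frac12)>\max\{0,B(-1)\}$, so both coefficients of $B$ are positive.

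Thus $g$ is a constant plus a positive combination of $t,t^2,s,st$. It is therefore a constant plus a positive combination of

$$\cos\eta,\qquad\cos2\eta,\qquad\cos\xi,\qquad\cos(\xi\pm\eta).$$

The corresponding characters are nontrivial at the generator $(\xi,\eta)=(\pi,\pi/3)$ of $\omega_6^*$.

By Lemma 1, it remains to prove that $g<F$ away from the nodes. We prove this on the whole half-strip

$$S=[-1,1]\times[-1,\infty).$$

### 4.2. The boundary of $S$

*The edge $s=-1$.* By the Hermite remainder formula and $h'''>0$, the difference $h-\hat h$ is a positive function times $(t+1)(t-\frac12)^2$.

*The edge $t=-1$.* Here $F-g$ is convex in $s$. It vanishes at $s=-1$, and has positive slope there by (i). So it is positive for $s>-1$.

*The edge $s=1$.* Here $F-g$ has a double zero at $t=-\frac12$ and a positive third derivative in $t$. By Taylor's formula with integral remainder, $(F-g)/(t+\frac12)^2$ is increasing. It is positive at $t=-1$ by the previous case.

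Hence $g<F$ on $\partial S$, except at the nodes.

### 4.3. The interior of $S$

The idea is to replace $f$ by a power function. An interior violation of $g<F$ will then produce two critical points of a kind that can occur only once.

Call a critical point of a function *stable* if the Hessian there is positive semidefinite.

**Lemma 3.** *Let $p>1$ and $\gamma\in\mathbb R$. On the open set where $s+\gamma>0$, $t>-1$ and $g>0$, the function*

$$\Psi(s,t)=p\log(s+\gamma)+\log h(t)-\log g(s,t)$$

*has at most one stable critical point.*

*Proof.* Write $g=(s+\gamma)B(t)-N(t)$. Since $\hat h$ has positive leading coefficient, $N$ is a strictly concave quadratic.

The equation $\Psi_s=0$ says that $(s+\gamma)B=pg$, or equivalently that $N=(p-1)g$. So all critical points lie on the curve

$$s+\gamma=\frac p{p-1}\,\frac{N(t)}{B(t)},\qquad t\in I=\{t>-1:\ B(t)>0,\ N(t)>0\}.$$

The set $I$ is an open interval, which we may assume is nonempty. Then $N$ has two real zeros. Along the curve, $g=N/(p-1)>0$, and $\Psi$ equals a constant plus

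$$\Theta(t)=\log h(t)+(p-1)\log N(t)-p\log B(t).$$

Put $J=B^2\Theta'$. By (3),

$$J(t)=-pB'B(t)+\sum_\rho m_\rho\frac{B(t)^2}{t-\rho}.$$

Here $\rho$ runs over the zeros of $h$, with $m_\rho=1$, and the zeros of $N$, with $m_\rho=p-1$. All these zeros are real. Since $B$ is affine, $B(t)^2/(t-\rho)$ differs from $B(\rho)^2/(t-\rho)$ by an affine function. Therefore

$$J'''(t)=-6\sum_\rho m_\rho\frac{B(\rho)^2}{(t-\rho)^4}<0,$$

and $J'$ is strictly concave on $I$.

Two stable critical points would give $t_1<t_2$ in $I$ with $\Theta'(t_i)=0$ and $\Theta''(t_i)\ge0$. Thus $J(t_i)=0$ and $J'(t_i)\ge0$. Strict concavity then gives $J'>0$ on $(t_1,t_2)$, contradicting $J(t_1)=J(t_2)$. ∎

Suppose now that $g\ge F$ at some interior point of $S$.

**A first stable critical point.** By (P1), $h$ grows faster than any polynomial, so $g/F\to0$ uniformly on $S$ as $t\to\infty$. Also $g/F\le1$ on $\partial S$. Hence $g/F$ attains its maximum over $S$, which is positive, at an interior point $(s_0,t_0)$.

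By (P2), the tangent line of $f/f'$ at $s_0$ has the form $(s+\gamma)/p$ with $p>1$, and it lies above $f/f'$. In particular,

$$s+\gamma>0\ \text{ for } s\ge-1,\qquad \frac p{1+\gamma}\le\frac{f'(1)}{f(1)}.\tag{6}$$

Use these $p,\gamma$ in Lemma 3. The functions $p\log(s+\gamma)$ and $\log f(s)$ have the same first and second derivatives at $s_0$. Since $(s_0,t_0)$ is a local minimum of $\log(F/g)$, it is a stable critical point of $\Psi$.

**A second stable critical point.** On the quadrant $s\ge1$, $t\ge-1$, consider

$$R(s,t)=\frac{g(s,t)}{(s+\gamma)^p\,h(t)}.$$

It is positive at $(1,-\frac12)$. It tends to $0$ at infinity, because $|g|\le Cs(2+t)^2$ and $p>1$. So it attains a positive maximum. We claim that the maximum is on neither edge.

On the edge $s=1$, Section 4.2 shows that $R$ is largest at $t=-\frac12$. At that point, (ii) and (6) give

$$\partial_s\log R=\frac{B(-\frac12)}{f(1)h(-\frac12)}-\frac p{1+\gamma}>0,$$

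so $R$ takes larger values inside the quadrant.

On the edge $t=-1$, we use (i), the convexity of $f$, and (ii), in that order. For $s\ge1$ they give

$$\frac{g(s,-1)}{h(-1)}<f(-1)+(s+1)f'(-1)\le f(1)+(s-1)f'(1)\le\frac{g(s,-\frac12)}{h(-\frac12)}.$$

Thus $R(s,-1)<R(s,-\frac12)$, which proves the claim.

The maximum of $R$ is therefore a stable critical point of $\Psi=-\log R$ with $s>1>s_0$. This contradicts Lemma 3. Hence $g<F$ in the interior of $S$, and the six-point case is reduced to Lemma 2.

## 5. Proof of Lemma 2

Both inequalities are unchanged when $f$ or $h$ is multiplied by a positive constant. So we may use either normalization, (1) or (2). Put

$$\begin{aligned}
\alpha&=4h(-1)-4h(-\tfrac12)+2h'(-\tfrac12),\\
\kappa&=\tfrac49\big(h(-1)-h(\tfrac12)\big)+\tfrac23h'(\tfrac12),\\
\varepsilon&=h(-\tfrac12)-h(\tfrac12)+h'(\tfrac12)-\kappa .
\end{aligned}$$

Then $\hat h(t)=h(\frac12)+h'(\frac12)(t-\frac12)+\kappa(t-\frac12)^2$, and $\varepsilon=(h-\hat h)(-\frac12)$. The tangent lines of $h$ and $\hat h$ at $-\frac12$ take the values $h(-1)-\alpha/4$ and $h(-1)-\kappa/4$ at $t=-1$. Therefore

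$$\begin{aligned}
2B(-\tfrac12)&=\big(f(1)-f(-1)\big)h(-\tfrac12)+f(-1)\varepsilon,\\
2B(-1)&=\big(f(1)-f(-1)\big)h(-1)-\tfrac14\big(f(1)\alpha-f(-1)\kappa\big).
\end{aligned}\tag{7}$$

### The case $a\le7.5$

Use (2), and note that $q<0.65$. Put $\delta=2f'(1)-f(1)+f(-1)>0$. Since $f'$ is convex, $f(1)-f(-1)\le f'(1)+f'(-1)$. Equivalently,

$$f(1)-f(-1)-2f'(-1)\le\delta .$$

Also $h(-1)<h(-\frac12)$. By (7), it therefore suffices to show that

$$f(-1)\varepsilon>\delta h(-\tfrac12)\qquad\text{and}\qquad\tfrac14\big(f(1)\alpha-f(-1)\kappa\big)>\delta h(-\tfrac12).\tag{8}$$

The terms $k\le4$ of (2) give

$$\alpha=4q^4-16q^9+28q^{16}+\cdots,\qquad \kappa=4q^4-4q^{16}+\cdots,\qquad\varepsilon=4q^9-4q^{16}+\cdots.$$

Since $|T_k|\le1$ on $[-1,1]$ and $|T_k'(\pm\frac12)|\le k$, each omitted tail has absolute value at most $\sum_{k\ge5}(4k+16)q^{k^2}<q^{16}$. Hence

$$\alpha\ge4q^4-16q^9,\qquad\kappa\le4q^4,\qquad\varepsilon\ge4q^9-5q^{16}\ge3.75\,q^9.$$

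Directly from (2), we also have

$$f(-1)\ge1-2q^3>0.45,\qquad f(1)<1.6,\qquad f(1)-f(-1)\ge4q^3,$$

$$\delta\le4\sum_{k\ge2}k^2q^{3k^2}\le16.1\,q^{12},\qquad h(-\tfrac12)\le1-q-q^4+2\sum_{k\ge3}q^{k^2}\le1-q .$$

Each numerical bound here need only be checked at $q=0.65$, after dividing by the leading power of $q$. Since $q^3(1-q)$ increases on $[0,0.65]$, we conclude that

$$\begin{aligned}
\delta h(-\tfrac12)&\le16.1\,q^{12}(1-q)<1.6\,q^9,\\
f(-1)\varepsilon&\ge0.45\cdot3.75\,q^9>1.6\,q^9,\\
\tfrac14\big(f(1)\alpha-f(-1)\kappa\big)&\ge q^4\big(f(1)-f(-1)\big)-4q^9f(1)\ge4q^7-6.4\,q^9>3q^9 .
\end{aligned}$$

This proves (8).

### The case $a\ge7.5$

Use (1). Put $r=e^{-a}<0.0006$ and $\lambda=a/(\sqrt3\,\pi)>1.37$. Evaluating (1) and its derivative gives

$$\begin{aligned}
f(1)&=\sum_{n\in\mathbb Z}r^{n^2},\\
f(-1)&=2r^{1/4}\sum_{n\ge0}r^{n^2+n},&h(-1)&=2r^{3/4}\sum_{n\ge0}r^{3n^2+3n},\\
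h(-\tfrac12)&=r^{1/3}\sum_{n\in\mathbb Z}r^{3n^2+2n},&h'(-\tfrac12)&=2\lambda r^{1/3}\sum_{n\in\mathbb Z}(3n+1)r^{3n^2+2n},\\
h(\tfrac12)&=r^{1/12}\sum_{n\in\mathbb Z}r^{3n^2+n},&h'(\tfrac12)&=\lambda r^{1/12}\sum_{n\in\mathbb Z}(6n+1)r^{3n^2+n}.
\end{aligned}$$

Each of these seven sums differs from $1$ by less than $3r<0.002$. So each sum, and each product of two sums, lies in $[0.995,1.005]$. Differentiating (1) twice at $x=0$ gives

$$f'(1)=\frac a{2\pi^2}\sum_{n\in\mathbb Z}(1-2an^2)r^{n^2}<\frac a{2\pi^2}<\frac{5\lambda}{18}.$$

Written out, (7) reads

$$\begin{aligned}
18B(-\tfrac12)&=9f(1)h(-\tfrac12)+f(-1)\big[3h'(\tfrac12)-5h(\tfrac12)-4h(-1)\big],\\
18B(-1)&=f(1)\big[9h(-\tfrac12)-\tfrac92h'(-\tfrac12)\big]+f(-1)\big[\tfrac32h'(\tfrac12)-h(\tfrac12)-8h(-1)\big].
\end{aligned}$$

Consequently,

$$18r^{-1/3}B(-1)\le1.005(9+3\lambda)-0.995(2+9\lambda)=7.055-5.94\lambda<0,$$

which gives (i). Since $16r^{2/3}\le16e^{-5}<0.11$, we also have

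$$18r^{-1/3}\big[B(-\tfrac12)-f'(1)h(-\tfrac12)\big]\ge0.995(9+6\lambda)-1.005\big(10+16r^{2/3}+5\lambda\big)>0.945\lambda-1.21>0,$$

which gives (ii). This proves Lemma 2 and completes the proof of the theorem. ∎

## References

[1] A. Baernstein II, *A minimum problem for heat kernels of flat tori*, Contemp. Math. 201 (1997), 227–243.

[2] H. Cohn and A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007), 99–148.

[3] M. Faulhuber and P. Petersen, *Uniqueness of the hexagonal lattice's universal optimality*, arXiv:2611.06278 (2026).

[4] M. Faulhuber, I. Shafkulovska and I. Zlotnikov, *A note on energy minimization in dimension 2*, Proc. Amer. Math. Soc. Ser. B 11 (2024).

[5] D. P. Hardin and N. J. Tenpas, *Universally optimal periodic configurations in the plane*, Discrete Analysis 2025:26, 63 pp.; arXiv:2307.15822.

[6] OpenAI, *Universal optimality of the triangular lattice*, preprint, September 2026, github.com/openai/math.

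[7] Y. Su, *Discrete minimal energy on flat tori and four-point maximal polarization on $S^2$*, Ph.D. thesis, Vanderbilt University, 2015.
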